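\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\title{The coefficient of fragmentability for large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many vertices must be deleted from a graph of maximum degree $d$ so that all remaining components have bounded size? The worst-case proportion is the \emph{coefficient of fragmentability}, introduced by Edwards and Farr, who found its value for $d\le 3$. We determine it exactly for every sufficiently large $d$. It is $1-\frac{4}{d+2}$ when $d$ is even and $1-\frac{4(d+2)}{(d+1)(d+3)}$ when $d$ is odd, so the lower bound of Haxell, Pikhurko and Thomason is sharp. We also solve the corresponding problem for large average degree.

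Both results follow from an inequality of Tur\'an type: for each sufficiently large integer $r$, every graph with $n$ vertices and $m$ edges has an induced subgraph of treewidth at most $2r$ on at least $\frac{4rn-2m}{r(r+1)}$ vertices.
\end{abstract}

\section{Introduction and Statement of Results}

A planar graph can be broken into pieces of bounded size by deleting an arbitrarily small proportion of its vertices, a fact with many algorithmic uses~\cite{LT}. Edwards and McDiarmid~\cite{EM} called a class of graphs with this property \emph{fragmentable}. Graphs of bounded degree do not in general have it: in an expander or a sparse random graph, a positive proportion of the vertices may have to go~\cite{HPT,JT}. Edwards and Farr~\cite{EF01} raised the problem of finding the worst possible proportion for each maximum degree $d$.

We solve this problem for all sufficiently large $d$. The hardest graphs to break up turn out to be line graphs of graphs with large girth, and they remain the hardest when only the average degree is bounded. Our approach is to delete vertices until the treewidth is bounded, and then to cut up what is left along a tree-decomposition. The second step costs almost nothing, so the task is to carry out the first with no loss at all.

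\subsection{Fragmentability of a class of graphs}

Graphs are finite and simple. For a positive integer $C$, let $\alpha_C(G)$ be the largest size of a set $S\subseteq V(G)$ such that each component of the induced subgraph $G[S]$ has at most $C$ vertices. Thus $\alpha_1(G)$ is the independence number. The \emph{coefficient of fragmentability} of a class $\Gamma$ of non-empty graphs is
\[
c_f(\Gamma)=1-\lim_{C\to\infty}\ \inf_{G\in\Gamma}\frac{\alpha_C(G)}{|V(G)|}.
\]
Equivalently, it is the infimum of those $\eps$ for which deleting at most an $\eps$-fraction of the vertices suffices to break every graph in $\Gamma$ into components of uniformly bounded size. It is $0$ for planar graphs, and for graphs of bounded treewidth (see Lemma~\ref{lem.chop}).

\subsection{Graphs of bounded degree}

Let $\Gamma_d$ be the class of graphs with maximum degree at most $d$. Edwards and Farr~\cite{EF01} proved that, for $d\ge2$,
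\[
\frac{d-2}{2d-2}\ \le\ c_f(\Gamma_d)\ \le\ 1-\frac{3}{d+1},
\]
which gives $c_f(\Gamma_2)=0$ and $c_f(\Gamma_3)=\frac14$. They later extended the upper bound to average degree~\cite{EF08} and refined it~\cite{EF12}. Haxell, Pikhurko and Thomason~\cite{HPT} showed that $c_f(\Gamma_d)\to1$ as $d\to\infty$, and indeed that $c_f(\Gamma_d)$ is at least the value in the following theorem. These bounds on $1-c_f(\Gamma_d)$ differ by a constant factor.

\begin{theorem}\label{thm.max}
There is a constant $d_0$ such that, for each integer $d\ge d_0$,
\[
c_f(\Gamma_d)=
\begin{cases}
1-\dfrac{4}{d+2} & \text{if $d$ is even,}\\[3mm]
1-\dfrac{4(d+2)}{(d+1)(d+3)} & \text{if $d$ is odd.}
\end{cases}
\]
\end{theorem}

The two cases are values of a single piecewise linear function. For real $d\ge2$ define
\[
f(d)=\frac{4r-d}{r(r+1)}\qquad\text{where $r\ge2$ is an integer with } 2r-2\le d\le 2r.
\]
Thus $f(d)=4/(d+2)$ at even integers, and $f$ is linear in between. Theorem~\ref{thm.max} says that $c_f(\Gamma_d)=1-f(d)$. The same formula holds for the larger class $\overline\Gamma_d$ of graphs with average degree at most $d$, and the component size needed for a given error does not depend on $d$.

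\begin{theorem}\label{thm.avg}
There is a constant $d_0$ such that the following holds for each real $d\ge d_0$. For each positive integer $C$, every $n$-vertex graph $G$ with average degree at most $d$ satisfies
\[
\alpha_C(G)\ \ge\ \Big(f(d)-\frac5C\Big)\,n .
\]
Moreover $c_f(\overline\Gamma_d)=1-f(d)$.
\end{theorem}

The lower bounds on $c_f$ come from the next result, which is the bound of~\cite{HPT}. We include its short proof. Line graphs of graphs with large girth were used earlier, for a related colouring problem, in~\cite{ADOV}.

\begin{proposition}\label{prop.line}
For all integers $d\ge2$ and $C\ge1$ there is a $d$-regular graph $G$ with $\alpha_C(G)<f(d)\,|V(G)|$.
\end{proposition}

\subsection{Treewidth and the number of edges}

A \emph{tree-decomposition} of $G$ assigns a set of vertices of $G$ (a \emph{bag}) to each node of a tree. The ends of each edge of $G$ must lie in a common bag, and the nodes whose bags contain any given vertex must form a non-empty subtree. The \emph{treewidth} of $G$ is the least $t$ for which this is possible with bags of size at most $t+1$. We shall use the standard fact that every clique of $G$ is contained in some bag.

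One form of Tur\'an's theorem says that, for each positive integer $r$, a graph with $n$ vertices and $m$ edges has an independent set of size at least $\frac{2rn-2m}{r(r+1)}$. Our main result is an analogue for bounded treewidth.

\begin{theorem}\label{thm.tw}
There is a constant $r_0$ such that, for each integer $r\ge r_0$, every graph with $n$ vertices and $m$ edges has an induced subgraph of treewidth at most $2r$ with at least
\[
\frac{4rn-2m}{r(r+1)}
\]
vertices.
\end{theorem}

When $r-1\le m/n\le r$ the bound equals $f(2m/n)\,n$. In this range it cannot be increased by $\eps n$ for any fixed $\eps>0$, even if $2r$ is replaced by a larger constant. This follows from Lemma~\ref{lem.chop} and the examples in the proof of Theorem~\ref{thm.avg}.

Earlier inequalities of this kind are aimed at very sparse graphs. Borradaile, Eppstein and Zhu~\cite{BEZ} find an induced subgraph of treewidth at most $2$ on $n-m/5$ vertices, and a planar one of treewidth at most $3$ on $n-23m/120$ vertices. For connected graphs, Joret and Wood~\cite{JW} obtain treewidth at most $2$ on $n-3(m+1)/16$ vertices.

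These proofs, like those in~\cite{EF08,EF12}, delete vertices of large degree and suppress vertices of small degree. We instead eliminate vertices of large degree, by discarding about half of the neighbourhood and turning the rest into a clique. To make this affordable we first optimise a quadratic function of vertex weights, an idea which goes back to Motzkin and Straus~\cite{MS}. A smallest counterexample is then forced to be a line graph with a few extra edges at each vertex, and we handle such graphs directly. Our weights are integers, which is what gives the exact denominator $r(r+1)$ and hence the exact answer for odd $d$.

\medskip
\noindent\emph{Plan of the paper}

In Section~\ref{sec.frag} we prove Proposition~\ref{prop.line} and deduce Theorems~\ref{thm.max} and~\ref{thm.avg} from Theorem~\ref{thm.tw}. Section~\ref{sec.tw} contains the proof of Theorem~\ref{thm.tw}, and Section~\ref{sec.concl} discusses what remains open.

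\section{Proofs for fragmentability}\label{sec.frag}

We need one standard lemma. A sharper bound is given by Knauer and Ueckerdt~\cite{KU}, and a version of the argument which deletes edges appears in~\cite{McS}.

\begin{lemma}\label{lem.chop}
If $G$ has $n$ vertices and treewidth at most $t$, then $\alpha_C(G)\ge(1-\frac{t+1}{C})\,n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n\le C$ being trivial. Root a tree-decomposition with bags of size at most $t+1$, and let $V_i$ be the union of the bags at node $i$ and its descendants. Choose $i$ as far from the root as possible with $|V_i|>C$, and delete the vertices of its bag. The remaining vertices of $V_i$ have no neighbours outside $V_i$. Each component that they form lies in $V_j$ for some child $j$ of $i$, and so has at most $C$ vertices. We have dealt with more than $C$ vertices at the cost of at most $t+1$ deletions, and we apply induction to $G-V_i$.
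\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.line}]
Let $a=\lfloor d/2\rfloor+1$ and $b=\lceil d/2\rceil+1$, so that $1/a+1/b=f(d)$. There is a bipartite graph $H$ of girth greater than $C$ with all degrees equal to $a$ on one side and to $b$ on the other~\cite{FLSUW}. Its line graph $G$ is regular of degree $a+b-2=d$. If all components of $G[S]$ have at most $C$ vertices, then the edge set $S$ contains no cycle of $H$. Hence
\[
|S|<|V(H)|=\Big(\frac1a+\frac1b\Big)|E(H)|=f(d)\,|V(G)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.max} and~\ref{thm.avg}]
Let $d\ge2r_0$ and $r=\lfloor d/2\rfloor+1$, and let $G$ have $n$ vertices and at most $dn/2$ edges. By Theorem~\ref{thm.tw}, $G$ has an induced subgraph of treewidth at most $2r$ on at least $f(d)n$ vertices. Since $f(d)\le2/r$ and $r\ge2$, Lemma~\ref{lem.chop} gives
\[
\alpha_C(G)\ \ge\ \max\Big\{0,\,1-\frac{2r+1}{C}\Big\}f(d)\,n\ \ge\ \Big(f(d)-\frac5C\Big)n.
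\]
Thus $c_f(\overline\Gamma_d)\le1-f(d)$. For integer $d$ we have $\Gamma_d\subseteq\overline\Gamma_d$, and $c_f(\Gamma_d)\ge1-f(d)$ by Proposition~\ref{prop.line}. This proves Theorem~\ref{thm.max}.

For real $d$, fix $C$ and a rational $d'$ with $2r-2\le d'\le d$. Take the graphs given by Proposition~\ref{prop.line} for degrees $2r-2$ and $2r$, and form a disjoint union $G$ of copies of them with average degree $d'$. Since $f$ is linear on $[2r-2,2r]$, we have $\alpha_C(G)<f(d')|V(G)|$. Letting $d'\to d$ shows that $c_f(\overline\Gamma_d)\ge1-f(d)$.
\end{proof}

\section{Proofs for treewidth and the number of edges}\label{sec.tw}

Throughout this section $r$ is a sufficiently large integer, and
\[
T=\binom{r+1}{2}.
\]
All constants implicit in $O(\cdot)$ are absolute. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. Let $a(G)$ be the largest number of vertices in an induced subgraph of $G$ of treewidth at most $2r$.

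A \emph{weighting} of $G$ assigns a non-negative integer $x_v$ to each vertex $v$. We write $x(U)=\sum_{v\in U}x_v$, and define
\[
F(G,x)=2r\sum_{v\in V(G)}x_v-5\sum_{v\in V(G)}\binom{x_v}{2}-\sum_{uv\in E(G)}x_ux_v .
\]
If all weights are $1$ then $F(G,x)=2rn-m$. So Theorem~\ref{thm.tw} is a special case of the following result.

\begin{theorem}\label{thm.weighted}
If $r$ is sufficiently large, then $F(G,x)\le T\,a(G)$ for every graph $G$ and every weighting $x$ of $G$.
\end{theorem}

Suppose that the inequality fails for some graph, and let $G=(V,E)$ be such a graph with as few vertices as possible. Clearly $V\ne\emptyset$. The function $F(G,\cdot)$ is integer-valued and bounded above, so we may choose a weighting $x$ which maximises it. Then
\begin{equation}\label{eq.counter}
F(G,x)>T\,a(G).
\end{equation}
We keep $G$ and $x$ fixed for the rest of the section, and put $s_v=x(N(v))$.

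\subsection{Changing weights and eliminating vertices}

For an integer vector $z$ indexed by $V$, let
\[
q(z)=\sum_{uv\in E}z_uz_v+\frac52\sum_{v\in V}\big(z_v^2+|z_v|\big).
\]

\begin{lemma}\label{lem.opt}
(a) Each vertex $v$ satisfies $x_v\ge1$ and $2r\le s_v+5x_v\le2r+5$. In particular, $G$ has maximum degree at most $2r$.

(b) If $x+z$ is a weighting, then $0\le F(G,x)-F(G,x+z)\le q(z)$.
\end{lemma}

\begin{proof}
If $x_v=0$ then $G-v$ is a smaller counterexample, so $x_v\ge1$. Raising $x_v$ by $1$ changes $F$ by $2r-5x_v-s_v$, and lowering it by $1$ changes $F$ by $-2r+5(x_v-1)+s_v$. Neither change is positive, which gives the stated inequalities. The degree of $v$ is at most $s_v\le2r+5-5x_v\le2r$.

For (b), expanding gives
\[
F(G,x)-F(G,x+z)=\sum_{v\in V}\Big(s_v+5x_v-2r-\frac52\Big)z_v+\frac52\sum_{v\in V}z_v^2+\sum_{uv\in E}z_uz_v .
\]
The left side is non-negative by the choice of $x$. By (a), each coefficient in the first sum has absolute value at most $\frac52$.
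\end{proof}

The next lemma says that we cannot gain vertices for our induced subgraph at a price of $T$ each.

\begin{lemma}\label{lem.elim}
Let $X$ be a non-empty set of vertices, and let $x'$ be a weighting which vanishes on $X$. For the vertex set $Y$ of each component of $G[X]$, let $Q_Y$ be the set of vertices $u$ with $x'_u>0$ that have a neighbour in $Y$, and suppose that $|Y|+|Q_Y|\le2r+1$. Let $\varphi$ be the sum of $x'_ux'_w$ over all pairs $\{u,w\}$ of distinct non-adjacent vertices which lie together in some set $Q_Y$. Then
\[
q(x'-x)+\varphi>T\,|X| .
\]
\end{lemma}

\begin{proof}
Form $G'$ from $G$ by deleting the vertices with $x'_u=0$ and then making each set $Q_Y$ into a clique. Then $F(G',x')=F(G,x')-\varphi$. Since $G'$ has fewer vertices than $G$, there is a set $S$ with $T|S|\ge F(G',x')$ such that $G'[S]$ has a tree-decomposition with bags of size at most $2r+1$.

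For each $Y$, the clique $S\cap Q_Y$ lies in some bag. Attach to that node a new leaf with bag $Y\cup(S\cap Q_Y)$. The result is a tree-decomposition of $G[S\cup X]$, so $|S|+|X|\le a(G)$. By~\eqref{eq.counter},
\[
F(G,x)>T|S|+T|X|\ge F(G,x')-\varphi+T|X|,
\]
and Lemma~\ref{lem.opt}(b) completes the proof.
\end{proof}

By Lemma~\ref{lem.opt}(a), the condition $|Y|+|Q_Y|\le2r+1$ always holds when $|Y|=1$.

\begin{lemma}\label{lem.bounded}
Every vertex has weight at most $24$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of largest weight $\mu$. Put $s=s_v$ and $t=s+5\mu$, so that $2r\le t\le2r+5$. Define a random weighting $x'$ as follows. Set $x'_v=0$; for each $u\in N(v)$ independently, let $x'_u$ be $\lfloor x_u/2\rfloor$ or $\lceil x_u/2\rceil$ with equal probability; and leave all other weights unchanged. We apply Lemma~\ref{lem.elim} with $X=\{v\}$ and take expectations. Write $z=x'-x$.

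Consider two distinct vertices $u,w\in N(v)$. If they are adjacent they contribute $z_uz_w$ to $q(z)$, and otherwise they contribute $x'_ux'_w$ to $\varphi$. In both cases the expected contribution is $x_ux_w/4$, so all such pairs together contribute at most $s^2/8$. The edges at $v$ contribute $\mu s/2$ in expectation. For $u\in N(v)$ we have
\[
\mathbb E\big[z_u^2+|z_u|\big]\le\frac{x_u^2+1}{4}+\frac{x_u}{2}\le\frac{(\mu+3)x_u}{4}.
\]
Therefore
\begin{align*}
T&<\frac{s^2}{8}+\frac{\mu s}{2}+\frac{5(\mu+3)s}{8}+\frac52(\mu^2+\mu)\\
&=\frac{(s+5\mu)(s+4\mu)+15s+20\mu}{8}\ \le\ \frac{t\,(t-\mu+15)}{8}.
\end{align*}
If $\mu\ge25$, the last expression is at most $(2r+5)(2r-5)/8<T$, a contradiction.
\end{proof}

It follows that $s_v=2r+O(1)$ for each vertex $v$. From now on we use Lemma~\ref{lem.elim} only when $x'$ is obtained from $x$ by setting the weights to zero on a set $D\supseteq X$. Then $Q_Y$ consists of the vertices outside $D$ with a neighbour in $Y$. Let $e(D)$ be the sum of $x_ux_w$ over the edges $uw$ of $G[D]$, and note that $e(D)\le x(D)^2/2$. Since $\frac52(24^2+24)=1500$, the conclusion of the lemma gives
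\begin{equation}\label{eq.delete}
e(D)+\varphi+1500\,|D|>T\,|X| .
\end{equation}

\subsection{Near-cliques}

By Lemma~\ref{lem.opt}, $q(z)\ge0$ for every integer vector $z$ with all entries at least $-1$. This resembles a constant lower bound on the least eigenvalue of $G$. Hoffman~\cite{Hoffman} showed that graphs with such a bound are built from near-cliques; see also Kim, Koolen and Yang~\cite{KKY}. We follow their argument, giving the details because our hypothesis is weaker.

\begin{lemma}\label{lem.forbid}
Let $u$ be a vertex and $\ell$ a non-negative integer.

(a) Every independent set in $N(u)$ has at most $55$ vertices.

(b) Let $P\subseteq N(u)$ and $Q\subseteq V\setminus N[u]$ be cliques, both of size $p$, with at most $\ell p$ non-adjacent pairs between them. Then $p\le\frac52(\ell+10)(\ell+11)$.
\end{lemma}

\begin{proof}
For (a), let $z$ be $10$ at $u$, $-1$ on an independent set $I\subseteq N(u)$, and $0$ elsewhere. Then $0\le q(z)=275-5|I|$.

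For (b), let $z$ be $k=\ell+10$ at $u$, $-1$ on $P$, $+1$ on $Q$, and $0$ elsewhere. Then
\[
0\le q(z)\le-kp+2\binom p2-(p^2-\ell p)+\frac52k(k+1)+10p=\frac52k(k+1)-p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.near}
There is an absolute constant $c$, and a family $\cB$ of subsets of $V$, with the following properties.
\begin{enumerate}
\item[(a)] If $B\in\cB$ and $v\in B$, then $|B\setminus N[v]|\le c$.
\item[(b)] If $B\in\cB$ and $v\notin B$, then $|B\cap N(v)|\le c$.
\item[(c)] Two distinct members of $\cB$ share at most $c$ vertices.
\item[(d)] Each vertex $v$ lies in at most $55$ members of $\cB$, and together these contain all but at most $c$ of the neighbours of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a clique \emph{large} if it has at least $L=10^6$ vertices. For a large clique $K$ let
\[
B(K)=\{u\in V:\ |K\setminus N[u]|\le275\}.
\]
Then $K\subseteq B(K)$. By Lemma~\ref{lem.forbid}(b) with $\ell=0$, each vertex outside $B(K)$ has at most $275$ neighbours in $K$. We claim that
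\begin{equation}\label{eq.same}
\text{if $K$ and $K'$ are large cliques and $K'\subseteq B(K)$, then $B(K')=B(K)$.}
\end{equation}
Indeed, suppose that $u$ lies in exactly one of $B(K)$ and $B(K')$, and let $p=L-276$. Then one of the two cliques contains a set $P\subseteq N(u)$ of size $p$, and the other contains a set $Q\subseteq V\setminus N[u]$ of size $p$. Since $K'\subseteq B(K)$, there are at most $275p$ non-adjacent pairs between $P$ and $Q$. Lemma~\ref{lem.forbid}(b) gives $p\le\frac52\cdot285\cdot286$, which is false. This proves~\eqref{eq.same}.

By Ramsey's theorem there is a constant $R\ge L$ such that any $R$ vertices include a large clique or an independent set of size $56$. Let $B=B(K)$. Any $56$ vertices of $B$ have a common neighbour in $K$, since $L>56\cdot276$, so by Lemma~\ref{lem.forbid}(a) they are not independent. Hence any $R$ vertices of $B$ include a large clique $K'$, and $B(K')=B$ by~\eqref{eq.same}. A vertex with no neighbours in $K'$ lies outside $B(K')$, and a vertex adjacent to all of $K'$ lies inside it. It follows that (a), (b) and (c) hold for the family of all sets $B(K)$, with $R-1$ in place of $c$.

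Let $\cB$ consist of those sets $B(K)$ which have at least $200R$ vertices. Suppose that $v$ lies in distinct members $B_1,\dots,B_{56}$ of $\cB$. For $i=1,\dots,56$ in turn, choose $u_i\in B_i\cap N(v)$ which lies in no other $B_j$ and is adjacent to no earlier $u_j$. By (a), (c) and (b) these requirements exclude at most $R+55R+55R<200R$ vertices of $B_i$, so the choice is possible. The vertices $u_i$ contradict Lemma~\ref{lem.forbid}(a).

Finally, let $U$ be the set of neighbours of $v$ which lie in no member of $\cB$ containing $v$. If $U$ contained a clique $K$ of size $200R$, then $B(K)$ would be a member of $\cB$ containing both $v$ and $K$, which is impossible. Also $U$ contains no independent set of size $56$. By Ramsey's theorem, $|U|$ is bounded by an absolute constant. This proves~(d).
\end{proof}

\subsection{Reduction to a line graph}

Call a set $B\in\cB$ \emph{heavy} if $x(B)\ge r/2$, and call an edge of $G$ \emph{stray} if no heavy set contains both of its ends.

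\begin{lemma}\label{lem.two}
Each vertex lies in exactly two heavy sets and is incident with $O(\sqrt r)$ stray edges. Each heavy set $B$ satisfies $x(B)=r+O(\sqrt r)$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. List the members of $\cB$ which contain $v$ as $B_1,B_2,\dots$, in non-increasing order of the weights $y_i=x(B_i)$, and add empty sets to the list if it has fewer than two terms. By Lemmas~\ref{lem.bounded} and~\ref{lem.near},
\[
\sum_iy_i=s_v+O(1)=2r+O(1).
\]
We apply~\eqref{eq.delete} with $X=\{v\}$ and $D=\{v\}\cup(N(v)\setminus B_1)$. Here $|D|\le2r+1$ and $Q_{\{v\}}=N(v)\cap B_1$, so $\varphi=O(r)$ by Lemma~\ref{lem.near}(a).

Next we bound $e(D)$. Only $O(1)$ vertices of $D$ lie outside $\bigcup_{i\ge2}B_i$, and they meet $O(r)$ edges. By Lemma~\ref{lem.near}(b), for each $i$ only $O(r)$ edges of $G[D]$ have exactly one end in $B_i$. Every other edge of $G[D]$ lies within some $B_i$ with $i\ge2$. Hence $e(D)\le\frac12\sum_{i\ge2}y_i^2+O(r)$.

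Put $\sigma=\sum_{i\ge2}y_i=2r-y_1+O(1)$. By~\eqref{eq.delete},
\[
r^2-O(r)\ \le\ \sum_{i\ge2}y_i^2\ \le\ y_2\,\sigma\ \le\ y_1\,\sigma\ =\ r^2-(y_1-r)^2+O(r).
\]
Thus $y_1$ and $\sigma$ are both $r+O(\sqrt r)$. Since $(r^2-O(r))/\sigma\le y_2\le\sigma$, so is $y_2$, and therefore $\sum_{i\ge3}y_i=O(\sqrt r)$. So the heavy sets containing $v$ are exactly $B_1$ and $B_2$. As all weights are at least $1$, only $O(\sqrt r)$ neighbours of $v$ lie outside $B_1\cup B_2$. Every heavy set contains some vertex $v$, so the last assertion follows too.
\end{proof}

So far the structure is approximate. By eliminating two vertices at once we now make it exact.

\begin{lemma}\label{lem.exact}
Each heavy set is a clique, and two distinct heavy sets share at most one vertex.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be distinct vertices of a heavy set $B$. Let $B_u$ be the other heavy set containing $u$, and $B_v$ the other heavy set containing $v$. We must show that $uv\in E$ and $B_u\ne B_v$. Suppose not, and let
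\[
X=\{u,v\},\qquad D=X\cup\big((N(u)\cup N(v))\setminus(B_u\cup B_v)\big).
\]
Each vertex of $D\setminus B$ is joined to $u$ or $v$ by a stray edge. Hence $x(D)\le r+O(\sqrt r)$, and so $e(D)\le r^2/2+O(r^{3/2})$.

We check that~\eqref{eq.delete} applies, with $\varphi=O(r)$. Suppose first that $B_u=B_v$. Then $Y\cup Q_Y\subseteq B_u$ for each component $Y$ of $G[X]$, and $|B_u|\le r+O(\sqrt r)\le2r+1$. Also $\varphi=O(r)$ by Lemma~\ref{lem.near}(a). Suppose instead that $B_u\ne B_v$ and $uv\notin E$. Then the components of $G[X]$ are single vertices. Since $u\notin B_v$, Lemma~\ref{lem.near}(b) shows that all but $O(1)$ vertices of $Q_{\{u\}}$ lie in $B_u$, and similarly for $v$. So again $\varphi=O(r)$.

Now~\eqref{eq.delete} gives $r^2<2T<r^2/2+O(r^{3/2})$, which is false for large $r$.
\end{proof}

To finish we use the following theorem of Haxell~\cite{Haxell}: if the vertex set of a graph with maximum degree at most $\Delta$, where $\Delta\ge1$, is partitioned into classes of size at least $2\Delta$, then there is an independent set with one vertex in each class.

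\begin{proof}[Proof of Theorem~\ref{thm.weighted}]
Let $\cH$ be the family of heavy sets. We shall show that $F(G,x)\le T|\cH|$ and $|\cH|\le a(G)$, contradicting~\eqref{eq.counter}.

By Lemmas~\ref{lem.two} and~\ref{lem.exact}, the heavy sets are cliques which cover each vertex exactly twice and each edge at most once. Hence $\sum_{B\in\cH}x(B)=2x(V)$, and
\[
\sum_{B\in\cH}\binom{x(B)}{2}=\sum_{B\in\cH}\Big(\sum_{v\in B}\binom{x_v}{2}+e(B)\Big)\le2\sum_{v\in V}\binom{x_v}{2}+\sum_{uv\in E}x_ux_v .
\]
For every integer $y$ we have $ry-\binom y2=T-\frac12(y-r)(y-r-1)\le T$. Therefore
\[
F(G,x)\le\sum_{B\in\cH}\Big(r\,x(B)-\binom{x(B)}{2}\Big)\le T\,|\cH| .
\]

Now form an auxiliary graph whose vertices are the pairs $(B,v)$ with $v\in B\in\cH$. Join $(B,v)$ to $(B',v')$ when $B\ne B'$ and either $v=v'$ or $vv'$ is a stray edge. By Lemma~\ref{lem.two} this graph has maximum degree $O(\sqrt r)$. Partition its vertices according to their first coordinate. By Lemma~\ref{lem.bounded}, the class of $B$ has size $|B|\ge x(B)/24\ge r/48$. So Haxell's theorem gives distinct vertices $v_B\in B$, one for each $B\in\cH$, no two of which are joined by a stray edge. Let $S$ be the set of these $|\cH|$ vertices.

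Let $H$ be the graph on vertex set $\cH$ which has, for each $v\in S$, an edge joining the two heavy sets that contain $v$. By Lemma~\ref{lem.exact} and the choice of $S$, the graph $H$ is simple and $G[S]$ is its line graph. The map $B\mapsto v_B$ is a bijection from the vertices of $H$ to its edges, and it sends each vertex to an incident edge. Thus each component of $H$ has as many edges as vertices, and so consists of a spanning tree and one extra edge.

To each node $B$ of such a spanning tree assign the bag consisting of the tree edges at $B$ and the extra edge. This is a tree-decomposition of the line graph of the component, and the bag at $B$ has size at most $|B|+1\le2r+1$. Hence $G[S]$ has treewidth at most $2r$, and $|\cH|\le a(G)$. This proves Theorem~\ref{thm.weighted}, and with it Theorem~\ref{thm.tw}.
\end{proof}

\section{Concluding remarks}\label{sec.concl}

We have found the coefficient of fragmentability for every sufficiently large maximum or average degree. The constant $d_0$ is enormous, because Lemma~\ref{lem.near} uses Ramsey's theorem twice, and we have not determined $c_f(\Gamma_d)$ for $4\le d<d_0$. We expect the same formula to hold there. This would follow from the conjecture below, which would give for example $c_f(\Gamma_4)=\frac13$.

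\begin{conj}\label{conj.all}
For each integer $r\ge3$ there is a constant $t$ such that every graph with $n$ vertices and $m$ edges has an induced subgraph of treewidth at most $t$ on at least $\frac{4rn-2m}{r(r+1)}$ vertices.
\end{conj}

For $r=3$ the bound is $n-m/6$, and Rossmanith has asked whether there is always an induced \emph{planar} subgraph of that size (see~\cite{BEZ}). It is natural to ask whether the subgraph in Theorem~\ref{thm.tw} can also be taken to be planar. Our proof does not give this, since repeated use of Lemma~\ref{lem.elim} may build large cliques.

There is also a colouring version of the problem, in which all the vertices are to be covered by few sets inducing components of bounded size~\cite{ADOV,HST}. Proposition~\ref{prop.line} shows that graphs of maximum degree $d$ may need more than $1/f(d)$ colours, that is, at least $\lfloor(d+6)/4\rfloor$. By Theorem~\ref{thm.avg}, for large $d$ this lower bound cannot be improved by bounding the size of a single colour class. We do not know whether that many colours always suffice.

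\end{document}
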